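# POLYNOMIAL MAPPINGS ONTO CUBES AND A SLICING THEOREM FOR ALL LEVELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the theorems of Marstrand (1954) and Mattila (1975), almost every linear mapping $\mathbb R^n\to\mathbb R^k$ carries a Borel set of Hausdorff dimension greater than $k$ onto a set of positive measure. The image need not have interior points, although it does when the dimension exceeds $2k$. In 2014 Keleti, Máthé and Zindulka proved that dimension greater than $k$ suffices to map the set onto a $k$-dimensional cube by a Lipschitz mapping.

Here we show that this can be done by a smooth mapping and, for bounded sets, by a polynomial one. In fact, almost every polynomial mapping of sufficiently high degree sends the set onto a set with nonempty interior. Moreover, *every* level set over some open set of values meets the given set in nearly the largest possible dimension. The threshold $k$ is sharp. Both statements follow from one slicing theorem for polynomial graphs.

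## 1. Introduction

Marstrand's projection theorem says that a planar Borel set of dimension greater than one has projections of positive length in almost all directions. Throughout the paper $\dim$ is the Hausdorff dimension. The following form of the theorem holds in all dimensions and also describes the level sets.

**Theorem A (Marstrand [11], Mattila [12]).** *Let $A\subset\mathbb R^n$ be a Borel set with $\dim A>k+\beta$, where $k\in\mathbb N$ and $\beta>0$. Then for almost every linear mapping $L\colon\mathbb R^n\to\mathbb R^k$ the set*
$$\{y\in\mathbb R^k:\ \dim(A\cap L^{-1}(y))\ge\beta\}$$
*has positive Lebesgue measure.*

One cannot conclude that $L(A)$ has interior points. Take a planar Borel null set that contains a line in every direction, and let $A$ be the complement of the union of its rational translates. Then $A$ has full measure, yet each of its projections omits a dense set (see [14, Chapter 11]). For $\dim A>2k$, almost all linear images do have interior points, as was shown by Falconer and O'Neil [4] and by Peres and Schlag [18].

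The picture changes if nonlinear mappings are allowed. Vitushkin, Ivanov and Melnikov [21] found a compact set of positive length that has no Lipschitz mapping onto a segment. Above the critical dimension there is no such obstruction.

**Theorem B (Keleti–Máthé–Zindulka [10]).** *Every compact metric space of dimension greater than $k$ can be mapped onto $[0,1]^k$ by a Lipschitz mapping.*

For the borderline problem of Laczkovich, which concerns sets of positive measure in $\mathbb R^k$, see the recent paper [5].

For subsets of $\mathbb R^n$, Theorems A and B leave the following question: *can every compact set of dimension greater than $k$ be mapped onto a $k$-cube by a smooth mapping?* The proof of Theorem B uses the ultrametric subsets of Mendel and Naor [15] and a Peano curve. With Whitney's extension theorem it can be pushed to the class $C^r$ for $r<(\dim A)/k$. However, the cube then consists of critical values, and the Morse–Sard theorem excludes this as soon as $r>n-k$. We know of no earlier answer to the question, even for $C^2$ functions on the plane.

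The closest results we know require an additional hypothesis. Pinned distance sets have interior points above certain larger dimension thresholds [18, 2]. Shmerkin and Suomala [20] reach the threshold $k$, also for polynomial images, for classes of random sets. Moreira and Yoccoz [16] reach it for differences of generic dynamically defined Cantor sets in the line. Balka, Darji and Elekes [1] obtain an open set of large level sets for prevalent mappings that are merely continuous.

We answer the question affirmatively, and the mapping can be taken to be polynomial.

**Theorem 1.1.** *Let $A\subset\mathbb R^n$ be a bounded Borel set with $\dim A>k+\beta$, where $k\in\mathbb N$ and $\beta>0$. Then there is a polynomial mapping $F\colon\mathbb R^n\to\mathbb R^k$ such that $F(A)=[0,1]^k$ and*
$$\dim(A\cap F^{-1}(y))\ge\beta\qquad\text{for every }y\in[0,1]^k .$$

Interior points are in fact typical. Let $\mathcal P_d$ be the space of polynomial mappings $\mathbb R^n\to\mathbb R^k$ of degree at most $d$, with Lebesgue measure on the coefficients. For $0<\varepsilon\le1$ put
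$$d(n,k,\varepsilon)=k(2k+3)^2\lceil 4n/\varepsilon\rceil^4+1 .$$

**Theorem 1.2.** *Let $\beta>0$, $0<\varepsilon\le 1$ and $d\ge d(n,k,\varepsilon)$. Let $A\subset\mathbb R^n$ be a Borel set with $\dim A>k+\beta+\varepsilon$, and let $g\colon\mathbb R^n\to\mathbb R^k$ be a Borel mapping. Then for almost every $P\in\mathcal P_d$ there is a nonempty open set $V\subset\mathbb R^k$ such that*
$$\dim\bigl(A\cap(g+P)^{-1}(y)\bigr)\ge\beta\qquad\text{for every }y\in V .$$
*In particular, $(g+P)(A)$ has nonempty interior.*

**Remark 1.1.** The dimension bounds are sharp. Let $A$ be a compact nowhere dense subset of a $k$-plane, possibly of positive $k$-dimensional measure. Every $C^1$ image of $A$ in $\mathbb R^k$ is meager, by Sard's theorem and the inverse function theorem. So the condition $\dim A>k$ cannot be relaxed to $\mathcal H^k(A)>0$. Further, if $\dim A\ge k$ and $f$ is locally Lipschitz, then $\dim(A\cap f^{-1}(y))\le\dim A-k$ for almost all $y$, by Eilenberg's inequality [13, Theorem 7.7].

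**Remark 1.2.** Since $g$ is arbitrary, the conclusion of Theorem 1.2 holds for a prevalent set, in the sense of [7], of $C^r$ mappings, $0\le r\le\infty$. This complements the theorems on preservation of dimension by prevalent smooth mappings [6].

**Remark 1.3.** We have not tried to optimize the degree. The example after Theorem A shows that degree one does not suffice. We do not know whether a degree independent of $\varepsilon$ does.

## 2. A slicing theorem for all levels

Theorem A slices a set by parallel planes, that is, by the translates of the graph of a linear mapping. We use the translates of a polynomial graph instead. For $P\in\mathcal P_d$ these are the level sets of
$$\pi_P\colon\mathbb R^n\times\mathbb R^k\to\mathbb R^k,\qquad \pi_P(x,z)=z+P(x).$$

**Theorem 2.1.** *Let $n,k\in\mathbb N$, $\beta>0$, $0<\varepsilon\le1$ and $d\ge d(n,k,\varepsilon)$. Let $E\subset\mathbb R^n\times\mathbb R^k$ be a Borel set with $\mathcal H^{k+\beta+\varepsilon}(E)>0$. Then for almost every $P\in\mathcal P_d$ there is a nonempty open set $V\subset\mathbb R^k$ such that*
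$$\dim\{x\in\mathbb R^n:\ (x,\,y-P(x))\in E\}\ge\beta\qquad\text{for every }y\in V. \tag{2.1}$$

Theorem 1.2 is the case in which $E$ is the graph of $g$ over $A$. The case $k=n$, $E=A\times(-B)$ reads as follows.

**Corollary 2.1.** *Let $A,B\subset\mathbb R^n$ be Borel sets with $\dim(A\times B)>n$. If $d$ is large enough, then $P(A)-B$ has nonempty interior for almost every polynomial mapping $P\colon\mathbb R^n\to\mathbb R^n$ of degree at most $d$.*

**Remark 2.1.** If $\dim(A\times B)<n$, then $P(A)-B$ is a null set for every $P$. The alternative "null or with interior points" was conjectured by Palis [17] for generic pairs of regular Cantor sets in the line, and was proved for them in [16]. Corollary 2.1 gives it for arbitrary compact sets with $\dim(A\times B)\ne n$, after almost every small polynomial change of coordinates in one of the sets. Unlike [16], it does not assert that the intersections are stable under further perturbation.

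The proof runs as follows. We thicken the level set of $y$ and follow its mass as the thickness tends to zero. A second moment estimate in the manner of Kaufman [9] shows that this mass rarely behaves badly in a given small cube. The probability is too large, however, to be summed over all $y$.

Polynomials of high degree can be perturbed almost independently on any fixed number of well separated cubes. It follows that for *every* $y$ the bad cubes lie in a bounded number of small clusters. We delete these clusters. The estimates from coarser scales show that they carry little mass, so a nontrivial measure survives on the level set.

Several ingredients have precedents. Independent local perturbations combined with a union bound are central to [16], and uniform control of the increments of thickened slices is central to [20]. Polynomial interpolation is a standard tool in prevalence arguments [19]. Bounding the number of independent bad events and then removing them is an idea from probabilistic combinatorics [3, 8].

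## 3. Preliminaries

Put $I=[0,1)^n$. If $t$ is a negative power of $2$, then $\mathcal D(t)$ denotes the partition of $I$ into half-open dyadic cubes of side $t$. We write $B(w,t)$ for an open ball and $\mathbb E$ for expectation. We use two classical facts.

**Lemma 3.1** (see [13, Theorems 8.7 and 8.8]).

(i) *A Borel subset of a Euclidean space with positive $\mathcal H^s$ measure contains the compact support of a probability measure $\mu$ such that $\mu(B(w,t))\le Ct^s$ for all $w$ and $t>0$.*

(ii) *If $\sigma$ is a nonzero finite measure with compact support and $\iint|x-x'|^{-u}\,d\sigma\,d\sigma<\infty$, then $\dim\operatorname{spt}\sigma\ge u$.*

Summing over dyadic annuli, we see that a measure as in (i) satisfies
$$\int_{B(w,t)}|w-w'|^{-u}\,d\mu(w')\le C_u\,t^{s-u}\qquad(0\le u<s). \tag{3.1}$$

Fix a smooth function $\psi\ge0$ on $\mathbb R^k$, supported in $B(0,1)$, with integral one. By a **random affine mapping** we mean
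$$L(x)=\xi_0+x_1\xi_1+\dots+x_n\xi_n,$$
where $\xi_0,\dots,\xi_n\in\mathbb R^k$ are independent and have density $\psi$.

**Lemma 3.2.** *For $x\in I$ the vector $L(x)$ has a density bounded by $C$. For distinct $x,x'\in I$ the pair $(L(x),L(x'))$ has a smooth density $p$ with*
$$|p|\le C|x-x'|^{-k},\qquad|\nabla p|\le C|x-x'|^{-k-1}.$$
*The constant depends only on $n$, $k$ and $\psi$.*

*Proof.* For the first claim, condition on $\xi_1,\dots,\xi_n$. For the second, choose $i$ with $|x_i-x_i'|\ge|x-x'|/\sqrt n$, and condition on all the vectors except $\xi_0$ and $\xi_i$. The pair is then a translate of $(\xi_0+x_i\xi_i,\ \xi_0+x_i'\xi_i)$. This linear transformation of $(\xi_0,\xi_i)$ has determinant of absolute value $|x_i-x_i'|^k$, and its inverse has norm at most $C/|x-x'|$. Hence the conditional density satisfies both bounds, and so does its average. ∎

The next lemma lets us add a random polynomial when integrating over $\mathcal P_d$. We use the Euclidean norm of the coefficients.

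**Lemma 3.3.** *Let $T$ be a random element of $\mathcal P_d$ with $\|T\|\le c$. Let $\mathcal B\subset\mathcal P_d$ be a ball, and let $\mathcal B'$ be the concentric ball whose radius is larger by $c$. Then for every Borel function $G\ge0$,*
$$\int_{\mathcal B}G(P)\,dP\le\int_{\mathcal B'}\mathbb E\,G(P+T)\,dP .$$

*Proof.* For each value of $T$ we have $\mathcal B\subset\mathcal B'+T$, so $\int_{\mathcal B}G\le\int_{\mathcal B'}G(P+T)\,dP$. Now take expectations. ∎

## 4. Proofs of the main results

Fix $n,k,\beta,\varepsilon,d$ and $E$ as in Theorem 2.1, and put $s=k+\beta+\varepsilon$. Since $\mathcal H^s(E)>0$, we have $\beta+\varepsilon\le n$. Let $\mu$ be a measure given by Lemma 3.1(i), with compact support $K\subset E$. An invertible affine change of the variable $x$ preserves $\mathcal P_d$ and its null sets, so we may assume that $K\subset I\times\mathbb R^k$.

It suffices to consider $P$ in a fixed ball $\mathcal B\subset\mathcal P_d$. Constants $C$ may depend on all these data. They never depend on the index $j$ introduced below, on the level $y$, or on the cubes.

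Define the integers
$$N=\lceil4n/\varepsilon\rceil,\qquad \ell=(2k+3)N^2,\qquad m=k\ell+1,$$
so that $d\ge k\ell^2+1$. For $j\ge1$ define four scales and a threshold:
$$\rho_j=2^{-j},\qquad R_j=\rho_j^{\,2k^2\ell^2},\qquad r_j=R_j^N,\qquad\delta_j=r_j^N,\qquad\theta_j=R_j^{\,n}r_j^{\,\beta}.$$
Here $\delta_j$ will be the thickness of the level sets, and their mass will be recorded on cubes of side $r_j$. Perturbations will act on cubes of side $R_j$ whose centers are at least $\rho_j$ apart. From $N\varepsilon\ge4n$ and $\beta\le n$ we get
$$r_j^{\varepsilon}\le R_j^{2n+2},\qquad\delta_j^{\varepsilon}\le r_j^{4n},\qquad R_j^{\ell}=\delta_j^{2k+3},\qquad\delta_j\le\theta_j\le1. \tag{4.1}$$

Put $\psi_j=\delta_j^{-k}\psi(\cdot/\delta_j)$ and $\varphi_j=\psi_{j+1}-\psi_j$. The ratio $\delta_{j+1}/\delta_j$ is constant. Thus both functions are supported in $B(0,\delta_j)$, have $L^1$ norm at most $2$, are bounded by $C\delta_j^{-k}$, and have gradients bounded by $C\delta_j^{-k-1}$. Moreover $\int\varphi_j=0$.

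For a continuous mapping $f\colon\mathbb R^n\to\mathbb R^k$ define a measure on $I$ by
$$\nu_j^f(S)=\int_{S\times\mathbb R^k}\psi_j\bigl(z+f(x)\bigr)\,d\mu(x,z).$$
For $f=P-y$ it measures the thickened level set of $\pi_P$ over $y$. For $Q\in\mathcal D(R_j)$ put
$$e_j(Q,f)=\sum_{q\in\mathcal D(r_j),\ q\subset Q}\Bigl(\nu_j^f(q)^2+\bigl|\nu_{j+1}^f(q)-\nu_j^f(q)\bigr|\Bigr).$$
This number depends only on the restriction of $f$ to $Q$. We call $Q\in\mathcal D(R_j)$ **bad for $f$** if $e_j(Q,f)\ge\theta_j$.

### 4.1. Estimates on one cube

**Lemma 4.1.** *For all continuous $f,f'$ and all $Q\in\mathcal D(R_j)$,*
$$|e_j(Q,f)-e_j(Q,f')|\le C\delta_j^{-2k-1}\sup_Q|f-f'| .$$

*Proof.* For $i\in\{j,j+1\}$ and $q\subset Q$ we have $\nu_i^f(q),\,\nu_i^{f'}(q)\le C\delta_j^{-k}$ and
$$|\nu_i^f(q)-\nu_i^{f'}(q)|\le C\delta_j^{-k-1}\mu(q\times\mathbb R^k)\sup_Q|f-f'| .$$
Summing over $q$ gives the claim. ∎

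**Lemma 4.2.** *Let $Q\in\mathcal D(R_j)$ and $0<\tau\le1$. Let $f\colon\mathbb R^n\to\mathbb R^k$ and $\chi\colon\mathbb R^n\to\mathbb R$ be continuous. Suppose that on $Q$ both are $\Lambda$-Lipschitz and $\tau\le\chi\le\Lambda$. If $L$ is a random affine mapping, then*
$$\mathbb E\,e_j(Q,f+\chi L)\le C\tau^{-2k}r_j^{\beta+\varepsilon},$$
*where $C$ may also depend on $\Lambda$, but not otherwise on $f$, $\chi$ or $\tau$.*

*Proof.* Write $\delta=\delta_j$ and $r=r_j$. Take distinct points $w=(x,z)$ and $w'=(x',z')$ of $Q\times\mathbb R^k$, and set
$$U=z+f(x)+\chi(x)L(x),\qquad U'=z'+f(x')+\chi(x')L(x').$$
The mapping $f+\chi L$ is $C$-Lipschitz on $Q$ for every value of $L$. Hence $U$ and $U'$ can both lie in $B(0,\delta)$ only if
$$|w-w'|\le C(|x-x'|+\delta). \tag{4.2}$$
We claim that
$$\mathbb E\,[\psi_j(U)\psi_j(U')]\le C\tau^{-2k}|w-w'|^{-k}, \tag{4.3}$$
$$\bigl|\mathbb E\,[\varphi_j(U)\varphi_j(U')]\bigr|\le C\tau^{-2k-1}\delta^{\varepsilon}|w-w'|^{-k-\varepsilon}. \tag{4.4}$$
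Both expectations vanish unless (4.2) holds, so we assume (4.2).

**Case I:** $|x-x'|\le\delta$. By Lemma 3.2, $U$ has a density bounded by $C\tau^{-k}$. Estimating the factor containing $U'$ by its supremum, we bound both expectations by $C\tau^{-k}\delta^{-k}$. Since $|w-w'|\le C\delta$, this gives (4.3) and (4.4).

**Case II:** $|x-x'|>\delta$. Now $|w-w'|\le C|x-x'|$. By Lemma 3.2, the pair $(U,U')$ has a density $\tilde p$ with
$$|\tilde p|\le C\tau^{-2k}|x-x'|^{-k},\qquad|\nabla\tilde p|\le C\tau^{-2k-1}|x-x'|^{-k-1}.$$
The first bound gives (4.3). As $\int\varphi_j=0$, the expectation in (4.4) equals
$$\iint\varphi_j(u)\varphi_j(u')\bigl(\tilde p(u,u')-\tilde p(0,0)\bigr)\,du\,du' .$$
Its absolute value is at most
$$C\tau^{-2k-1}\delta\,|x-x'|^{-k-1}\le C\tau^{-2k-1}\delta^{\varepsilon}|x-x'|^{-k-\varepsilon},$$
and (4.4) follows.

Let $q\subset Q$ be a cube of side $r$. Integrate (4.3) and (4.4) over $w,w'\in q\times\mathbb R^k$; the diagonal is $\mu\times\mu$-null. By (4.2), only pairs with $|w-w'|\le Cr$ contribute. Since $k+\varepsilon<s$, estimate (3.1) yields
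$$\mathbb E\,\nu_j^{f+\chi L}(q)^2\le C\tau^{-2k}r^{\beta+\varepsilon}\mu(q\times\mathbb R^k),$$
$$\mathbb E\,\bigl|\nu_{j+1}^{f+\chi L}(q)-\nu_j^{f+\chi L}(q)\bigr|^2\le C\tau^{-2k-1}\delta^{\varepsilon}\mu(q\times\mathbb R^k).$$
There are at most $r^{-n}$ cubes $q$, so the Cauchy–Schwarz inequality gives
$$\mathbb E\,e_j(Q,f+\chi L)\le C\tau^{-2k}r^{\beta+\varepsilon}+C\tau^{-k-1/2}\delta^{\varepsilon/2}r^{-n/2}.$$
By (4.1), $\delta^{\varepsilon/2}r^{-n/2}\le r^{n}\le r^{\beta+\varepsilon}$. Since $k+\frac12\le2k$, the lemma follows. ∎

### 4.2. Bad cubes form few clusters at every level

Call $m$ cubes of $\mathcal D(R_j)$ **separated** if their centers are at mutual distances at least $\rho_j$. Let $\mathcal E_j$ be the set of those $P\in\mathcal B$ for which there exist $y\in\mathbb R^k$ and $m$ separated cubes of $\mathcal D(R_j)$ that are all bad for $P-y$. The following lemma is the only place where the high degree is needed.

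**Lemma 4.3.** *For all large $j$, the set $\mathcal E_j$ has outer measure at most $CR_j$.*

*Proof.* We omit the index $j$ from $\rho_j,R_j,r_j,\delta_j,\theta_j,e_j$. By Lemma 4.1 and (4.1), for each fixed $C'$ and all large $j$,
$$\sup_Q|f-f'|\le C'R^{\ell}\quad\Longrightarrow\quad|e(Q,f)-e(Q,f')|\le CC'\delta^{2}\le\theta/3. \tag{4.5}$$

Choose a ball $Y\subset\mathbb R^k$ containing the $1$-neighborhood of $\pi_P(K)$ for all $P\in\mathcal B$. For $P\in\mathcal B$ and $y\notin Y$, all the measures $\nu_i^{P-y}$ vanish. Let $Y'$ be an $R^\ell$-net in $Y$ with at most $CR^{-k\ell}$ points. By (4.5), $\mathcal E_j$ is covered by the closed sets
$$\mathcal E(y;Q_1,\dots,Q_m)=\{P\in\mathcal P_d:\ e(Q_i,P-y)\ge2\theta/3\ \text{ for }i=1,\dots,m\},$$
where $y\in Y'$ and the cubes $Q_1,\dots,Q_m$ are separated. There are at most $CR^{-k\ell-nm}$ such sets. Fix one of them and call it $\mathcal E$.

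Let $a_i$ be the center of $Q_i$, and define the polynomials
$$\chi_i(x)=\prod_{h\ne i}\Bigl\langle x-a_h,\ \frac{a_i-a_h}{|a_i-a_h|}\Bigr\rangle^{\ell},\qquad i=1,\dots,m .$$
They have degree $\ell(m-1)=k\ell^2$, and their coefficients are bounded by $C$. On $Q_i$ each inner product is at least $\rho-\sqrt n\,R$, which exceeds $\rho/2$ for large $j$. On $Q_h$ with $h\ne i$, the $h$-th inner product has absolute value at most $\sqrt n\,R$. Consequently,
$$\chi_i\ge\tau:=(\rho/2)^{k\ell^2}\ \text{ on }Q_i,\qquad|\chi_i|\le CR^{\ell}\ \text{ on }Q_h\quad(h\ne i). \tag{4.6}$$
By the definition of $R$, we have $\tau^{-2k}\le CR^{-1}$.

Take independent random affine mappings $L_1,\dots,L_m$ and put
$$T=\chi_1L_1+\dots+\chi_mL_m .$$
Then $T\in\mathcal P_d$ and $\|T\|\le C$. Let $\mathcal B'$ be the corresponding ball from Lemma 3.3, and fix $P\in\mathcal B'$. By (4.6), $|T-\chi_iL_i|\le CR^\ell$ on $Q_i$. So if $P+T\in\mathcal E$, then (4.5) gives
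$$e(Q_i,\ P-y+\chi_iL_i)\ge\theta/3\qquad\text{for }i=1,\dots,m .$$
These $m$ events are independent, because the $i$-th depends only on $L_i$. Lemma 4.2 applies to $f=P-y$ and $\chi=\chi_i$, with $\Lambda$ independent of $j$, $P$, $y$ and the cubes. By Markov's inequality and (4.1), each event has probability at most
$$C\tau^{-2k}r^{\beta+\varepsilon}\theta^{-1}\le CR^{-1}r^{\varepsilon}R^{-n}\le CR^{n+1}.$$
Thus the probability that $P+T\in\mathcal E$ is at most $CR^{(n+1)m}$. By Lemma 3.3, the measure of $\mathcal E\cap\mathcal B$ is at most $CR^{(n+1)m}$ as well.

Summing over the covering, we bound the outer measure of $\mathcal E_j$ by
$$CR^{-k\ell-nm}R^{(n+1)m}=CR^{m-k\ell}=CR. \qquad ∎$$

### 4.3. Proof of the slicing theorem

*Proof of Theorem 2.1.* We first choose the polynomials. Apply Lemma 3.3 with $T=L$, and Lemma 4.2 with $\chi\equiv1$. For every $y$ we obtain
$$\int_{\mathcal B}\theta_j^{-1}\sum_{Q\in\mathcal D(R_j)}e_j(Q,P-y)\,dP\le CR_j^{-2n}r_j^{\varepsilon}\le CR_j^2 .$$
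The integrand vanishes for $y$ outside the ball $Y$ from the preceding proof. Integrate in $y$ and sum in $j$. It follows that almost every $P\in\mathcal B$ satisfies
$$\int_{\mathbb R^k}\ \sum_{j\ge1}\theta_j^{-1}\sum_{Q\in\mathcal D(R_j)}e_j(Q,P-y)\,dy<\infty. \tag{4.7}$$
By Lemma 4.3 and the Borel–Cantelli lemma, almost every $P\in\mathcal B$ also satisfies
$$P\notin\mathcal E_j\quad\text{for all large }j. \tag{4.8}$$
Fix $P$ with both properties.

Next we find one good level. Put $H_j(y)=\nu_j^{P-y}(I)$. Then $H_j\ge0$, $\int H_j=1$, and
$$|H_{j+1}(y)-H_j(y)|\le\sum_{Q\in\mathcal D(R_j)}e_j(Q,P-y).$$
Since $\theta_j\le1$, (4.7) shows that $H_j$ converges in $L^1$ and almost everywhere to a function $H$ with $\int H=1$. So we can choose $y_0$ such that $H_j(y_0)\to H(y_0)>0$ and the series under the integral in (4.7) converges at $y_0$. A bad cube contributes at least $1$ to that series. Hence there is $j_1\ge1$ such that, for all $j\ge j_1$, no cube of $\mathcal D(R_j)$ is bad for $P-y_0$, and $P\notin\mathcal E_j$.

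We now pass to all nearby levels by means of Theorem 5.1 of the Appendix. We use it with
$$b=2k^2\ell^2N,\qquad M=3^nm,$$
so that $r_j=2^{-bj}$. Let $C_*$ be the constant of that theorem. Choose $j_2\ge bj_1$ so large that
$$H_{j_2}(y)>C_*2^{-\beta j_2/2} \tag{4.9}$$
holds for $y=y_0$. At $y=y_0$ we also have
$$e_j(Q,P-y)<\theta_j\qquad\text{for all }Q\in\mathcal D(R_j),\quad j_1\le j\le j_2. \tag{4.10}$$
Conditions (4.9) and (4.10) are finitely many strict inequalities between continuous functions of $y$. They therefore hold on an open neighborhood $V$ of $y_0$.

Let $y\in V$ be arbitrary, and write $\nu_j=\nu_j^{P-y}$. For $j\ge j_1$ let $Z_j$ be the union of those cubes of $\mathcal D(\rho_j)$ that contain a cube of $\mathcal D(R_j)$ which is bad for $P-y$. By (4.10), $Z_j=\emptyset$ for $j\le j_2$.

For any $j\ge j_1$, take a maximal set of centers of bad cubes with mutual distances at least $\rho_j$. It has fewer than $m$ points, because $P\notin\mathcal E_j$. The open balls of radius $\rho_j$ about these points contain the centers of all bad cubes, and each ball meets at most $3^n$ cubes of $\mathcal D(\rho_j)$. So $Z_j$ consists of at most $M$ cubes.

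There are at most $R_j^{-n}$ cubes of $\mathcal D(R_j)$ outside $Z_j$, and none of them is bad. Thus
$$\sum_{q\in\mathcal D(r_j),\ q\cap Z_j=\emptyset}\Bigl(\nu_j(q)^2+|\nu_{j+1}(q)-\nu_j(q)|\Bigr)\le R_j^{-n}\theta_j=r_j^{\beta}.$$
The measure $\nu_j$ is carried by the compact set
$$X_j=\{x:\ |z+P(x)-y|\le\delta_j\ \text{ for some }z\text{ with }(x,z)\in K\}.$$
These sets decrease. Since $K$ is compact, their intersection is $\{x:(x,y-P(x))\in K\}$. In view of (4.9), all the hypotheses of Theorem 5.1 are satisfied, and this intersection has dimension at least $\beta$. This proves (2.1). ∎

### 4.4. Mappings onto cubes

*Proof of Theorem 1.2.* The set $E=\{(x,g(x)):x\in A\}$ is Borel and projects onto $A$. Hence $\dim E\ge\dim A>k+\beta+\varepsilon$. For this $E$, the set in (2.1) equals $A\cap(g+P)^{-1}(y)$. It is nonempty for $y\in V$, because $\beta>0$. ∎

*Proof of Theorem 1.1.* Choose $\varepsilon\in(0,1]$ with $\dim A>k+\beta+\varepsilon$, and take $P$ and $V$ from Theorem 1.2 with $g=0$. Since $A$ is bounded, after multiplying $P$ and $V$ by a small positive number we have $V\subset P(A)\subset[-1,1]^k$. Choose nondegenerate intervals with $J_1\times\dots\times J_k\subset V$.

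The Chebyshev polynomial $T_p$, defined by $T_p(\cos t)=\cos pt$, maps $[-1,1]$ into itself. For large $p$ it maps each $J_i$ onto $[-1,1]$. Put
$$F_i=\tfrac12\,(1+T_p\circ P_i),\qquad i=1,\dots,k .$$
Then $F(A)\subset[0,1]^k$. For every $y\in[0,1]^k$ there is $y'\in V$ with $P^{-1}(y')\subset F^{-1}(y)$. So $\dim(A\cap F^{-1}(y))\ge\beta$, and in particular $y\in F(A)$. ∎

For unbounded $A$, the functions $F_i=\sin^2(pP_i)$ with large $p$ give a real analytic mapping with the same properties.

*Proof of Corollary 2.1.* Choose $\beta>0$ and $\varepsilon\in(0,1]$ with $\dim(A\times B)>n+\beta+\varepsilon$. Apply Theorem 2.1 with $k=n$ and $E=A\times(-B)$. Then $V\subset\pi_P(E)=P(A)-B$. ∎

## 5. Appendix

Here we prove the deterministic statement used in Section 4.3. Fix $n\in\mathbb N$, $\beta>0$ and integers $b\ge2$, $M\ge1$, and put $r_j=2^{-bj}$. All constants in this section depend only on $n,\beta,b,M$.

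**Theorem 5.1.** *There is a constant $C_*$ with the following property. Let $j_1\ge1$ and $j_2\ge bj_1$. For each $j\ge j_1$ let $\nu_j$ be a finite Borel measure on $I$, carried by a compact set $X_j$, where $X_{j+1}\subset X_j$. Let $Z_j$ be a union of at most $M$ cubes of $\mathcal D(2^{-j})$, with $Z_j=\emptyset$ for $j\le j_2$. Suppose that*
$$\sum_{q\in\mathcal D(r_j),\ q\cap Z_j=\emptyset}\Bigl(\nu_j(q)^2+|\nu_{j+1}(q)-\nu_j(q)|\Bigr)\le r_j^{\beta}\qquad\text{for all }j\ge j_1, \tag{5.1}$$
*and that $\nu_{j_2}(I)>C_*2^{-\beta j_2/2}$. Then $\dim\bigcap_jX_j\ge\beta$.*

*Proof.* Put $S_j=I\setminus(Z_{j_1}\cup\dots\cup Z_j)$, and let $\sigma_j$ be the restriction of $\nu_j$ to $S_j$. Since $bj\ge j+1$, both $S_j$ and $S_{j+1}$ are unions of cubes of $\mathcal D(r_j)$ disjoint from $Z_j$.

*Step 1: the measures $\sigma_j$ stay spread out.* Let $W$ be a union of cubes of $\mathcal D(r_j)$. By (5.1),
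$$\sigma_{j+1}(W)\le\nu_{j+1}(W\cap S_j)\le\sigma_j(W)+r_j^{\beta}.$$
Let $j\ge i\ge j_1$. Iterating, we get $\sigma_j(W)\le\sigma_i(W)+Cr_i^{\beta}$ whenever $W$ is a union of cubes of $\mathcal D(r_i)$. Taking for $W$ the union of those cubes $q$ with $\sigma_j(q)>\sigma_i(q)$, we obtain
$$\sum_{q\in\mathcal D(r_i)}\bigl(\sigma_j(q)-\sigma_i(q)\bigr)_+\le Cr_i^{\beta}.$$
Also $\sum_{q\in\mathcal D(r_i)}\sigma_i(q)^2\le r_i^{\beta}$ by (5.1). The triangle inequality in $\ell^2$ now gives
$$\sum_{q\in\mathcal D(r_i)}\sigma_j(q)^2\le Cr_i^{\beta}\qquad(j\ge i\ge j_1). \tag{5.2}$$

*Step 2: the deletions remove little mass.* Let $j\ge j_2$ and $i=\lfloor j/b\rfloor$. Then $j_1\le i\le j$ and $2^{-j}\le r_i\le2^{b-j}$. Each of the cubes forming $Z_{j+1}$ lies in a single cube of $\mathcal D(r_i)$. Hence, by (5.2),
$$\sigma_j(Z_{j+1})\le CMr_i^{\beta/2}\le C2^{-\beta j/2}.$$
Using (5.1) once more, we find
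$$\sigma_{j+1}(I)=\nu_{j+1}(S_{j+1})\ge\nu_j(S_{j+1})-r_j^{\beta}=\sigma_j(I)-\sigma_j(Z_{j+1})-r_j^{\beta}\ge\sigma_j(I)-C2^{-\beta j/2}.$$
Since $\sigma_{j_2}=\nu_{j_2}$, summation gives a constant $C_*$ such that
$$\sigma_j(I)\ge\nu_{j_2}(I)-C_*2^{-\beta j_2/2}\qquad(j\ge j_2). \tag{5.3}$$
With this choice of $C_*$, the right-hand side is positive by hypothesis.

*Step 3: passage to the limit.* By (5.2) with $i=j_1$, the masses $\sigma_j(I)$ are bounded. A subsequence therefore converges weakly on $[0,1]^n$ to a measure $\sigma$. This measure is nonzero by (5.3), and its support lies in $\bigcap_jX_j$.

Two points at distance less than $r_i$ lie in equal or adjacent cubes of $\mathcal D(r_i)$. So for $j\ge i\ge j_1$,
$$(\sigma_j\times\sigma_j)\{(x,x'):|x-x'|<r_i\}\le3^n\sum_{q\in\mathcal D(r_i)}\sigma_j(q)^2\le Cr_i^{\beta}.$$
The set on the left is open, so the same bound holds for $\sigma\times\sigma$. As the sequence $r_i$ is geometric, it follows that $\iint|x-x'|^{-u}\,d\sigma\,d\sigma<\infty$ for every $0<u<\beta$. By Lemma 3.1(ii), $\dim\operatorname{spt}\sigma\ge\beta$. ∎
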